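\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{dsfont}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\vtens}{\,\bar{\otimes}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathds{1}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Linf}{L^\infty}
\newcommand{\Ltwo}{L^2}
\newcommand{\Lsh}{L^1_\sharp}
\newcommand{\C}{\mathrm{C}}
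\newcommand{\B}{\mathrm{B}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\Tr}{Tr}

\title[Contractive idempotents, shifts and ternary rings]{Contractive idempotents, shifts of group-like projections and ternary rings of operators: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasprzak proved that the contractive idempotent functionals on a locally compact quantum group $\GG$ correspond bijectively to the scaling invariant shifts of group-like projections in $\Linf(\hh\GG)$, and to the scaling invariant, non-degenerate, integrable, $\GG$-invariant ternary rings of operators in $\Linf(\GG)$. We give a short proof of the whole correspondence. It uses no earlier result on idempotent functionals, coideals, conditional expectations or multipliers. The main point is that the coproduct of a scaling invariant group-like projection, acting on Hilbert--Schmidt operators, preserves positivity.
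\end{abstract}

\maketitle

\section*{Introduction}

The idempotents of the Fourier--Stieltjes algebra of a locally compact group $G$ were determined by Cohen \cite{Cohen} for abelian $G$ and by Host \cite{Host} in general. Ilie and Spronk \cite[Theorem 2.1]{IS} identified those of norm one as the indicator functions of open cosets. Their theorem has a short proof. One direction is the case of equality in the Cauchy--Schwarz inequality, and the other is the positive definiteness of the indicator function of an open subgroup.

For quantum groups, contractive idempotents and their relation to ternary rings of operators were studied, under a coamenability assumption, by Neufang, Salmi, Skalski and Spronk \cite{NSSS}. Kasprzak \cite{Kas} then extended the Ilie--Spronk theorem to all locally compact quantum groups, in the form of Theorem \ref{main} below. His proof, the only one we know of, is a reduction to the case of states. It rests on the correspondence between idempotent states, group-like projections and integrable coideals from \cite{FK,KK} (see also \cite{SaS}), on the results of \cite{NSSS} carried over to the non-coamenable case, and on Takesaki's conditional expectation theorem applied to a linking algebra. The proof below needs none of these. It follows the two steps of the classical argument, and the case of states is proved along the way.

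Let us fix the notation. Throughout, $\GG$ is a locally compact quantum group \cite{KV,KVvN} with comultiplication $\Delta$, scaling group $\tau$, unitary antipode $R$ and antipode $S=R\circ\tau_{-i/2}$. Hats refer to the dual $\hh\GG$. The left and right Haar weights are $\varphi$ and $\psi$, and $\eta\colon D(\eta)\to\sH=\Ltwo(\GG)$ is the GNS map of $\psi$. The flip is denoted by $\sigma$. Inner products are linear on the right, and we write
\[
\omega_{u,v}=\langle u,\cdot\,v\rangle,\qquad Z_{u,v}=(\omega_{u,v}\otimes\id)(Z),\qquad \overline{\mu}(x)=\overline{\mu(x^*)}.
\]
As in \cite{Kas}, $\ww\in\Linf(\hh\GG)\vtens\Linf(\GG)$ is the multiplicative unitary built from $\psi$, and we denote its half-lifted version by $\WW\in\M(\C_0(\hh\GG)\otimes\C_0^u(\GG))$. For $\omega\in\C_0^u(\GG)^*$ put
\[
Q_\omega=(\id\otimes\omega)(\WW),\qquad E_\omega(x)=(\id\otimes\omega)\bigl(\WW(x\otimes\I)\WW^*\bigr),\qquad \sX_\omega=\{x\in\Linf(\GG):E_\omega(x)=x\}.
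\]
The proof of Theorem \ref{main} uses the following general facts.
\begin{itemize}
\item[(F1)] \cite{KV,KVvN} We have $\Delta(x)=\ww(x\otimes\I)\ww^*$ and $\hh\Delta(y)=\sigma(\ww^*(\I\otimes y)\ww)$. The slices $\ww_{u,v}$ span a $\sigma$-weakly dense subspace of $\Linf(\GG)$, and every element of $\Linf(\GG)_*$ is of the form $\omega_{u,v}$. The antipode is anti-multiplicative on the algebra $D(S)$, and $S(\ww_{u,v})=(\ww^*)_{u,v}$. The map $R$ is an involutive $*$-anti-automorphism commuting with $\tau$, and
\[
\Delta\circ\tau_t=(\tau_t\otimes\tau_t)\circ\Delta,\qquad\Delta\circ R=\sigma\circ(R\otimes R)\circ\Delta.
\]
\item[(F2)] \cite{Kus} Let $\Lsh(\hh\GG)$ consist of those $\mu\in\Linf(\hh\GG)_*$ for which $\overline\mu\circ\hh S$ extends to a normal functional $\mu^\sharp$. With the product $\mu*\nu=(\mu\otimes\nu)\circ\hh\Delta$ and the norm $\max(\|\mu\|,\|\mu^\sharp\|)$ it is a Banach $*$-algebra. By definition $\C_0^u(\GG)$ is its enveloping $\C^*$-algebra, and the canonical map is $\lambda(\mu)=(\mu\otimes\id)(\WW^*)$.
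\item[(F3)] \cite{Kus} The map $\omega\mapsto Q_\omega$ is an injective contractive homomorphism from the convolution algebra $\C_0^u(\GG)^*$ to $\Linf(\hh\GG)$, and $\hh S(Q_\omega^*)=Q_{\overline\omega}$ (for the latter see also \cite[Proposition A.1]{BDS}). Moreover
\[
(\hh\Delta\otimes\id)(\WW)=\WW_{23}\WW_{13},\qquad \WW_{23}\ww_{12}\WW_{23}^*=\ww_{12}\WW_{13},\qquad(\hh\tau_t\otimes\tau_t^u)(\WW)=\WW,
\]
where $\tau^u$ is the universal scaling group. The same identities hold with $\ww,\tau$ in place of $\WW,\tau^u$.
\item[(F4)] \cite[Proposition 7.4]{KKS} The normal map $E_\omega$ preserves $D(\eta)$, and $\eta(E_\omega(x))=Q_\omega\eta(x)$ for $x\in D(\eta)$. For $\phi\in\Linf(\GG)_*$ this is the formula $\eta((\id\otimes\phi)\Delta(x))=(\id\otimes\phi)(\ww)\eta(x)$ which defines $\ww$.
\end{itemize}

\begin{definition}
A \emph{contractive idempotent} is a non-zero $\omega\in\C_0^u(\GG)^*$ with $\omega*\omega=\omega$ and $\|\omega\|\le1$; its norm is then $1$.

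A non-zero projection $P\in\Linf(\GG)$ is \emph{group-like} if $\Delta(P)(\I\otimes P)=P\otimes P$. A non-zero projection $Q\in\Linf(\GG)$ is a \emph{right shift}, respectively a \emph{left shift}, of such a $P$ if
\[
\Delta(Q)(\I\otimes Q)=P\otimes Q,\qquad\text{respectively}\qquad\Delta(Q)(Q\otimes\I)=Q\otimes P.
\]
Projections are self-adjoint, so the factors on the left of each of these equations commute.

A \emph{ternary ring of operators} (TRO) in $\Linf(\GG)$ is a $\sigma$-weakly closed subspace $\sX$ with $\sX\sX^*\sX\subset\sX$. It is \emph{non-degenerate} if the $\sigma$-weakly closed spans of $\sX\sX^*$ and of $\sX^*\sX$ contain $\I$, \emph{$\GG$-invariant} if $\Delta(\sX)\subset\Linf(\GG)\vtens\sX$, and \emph{integrable} if $\sX\cap D(\eta)$ is $\sigma$-weakly dense in $\sX$. We write $\Ltwo(\sX)$ for the closure of $\eta(\sX\cap D(\eta))$.
\end{definition}

\begin{theorem}[Kasprzak \cite{Kas}]\label{main}
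For every locally compact quantum group $\GG$, the assignments $\omega\mapsto Q_\omega$ and $\omega\mapsto\sX_\omega$ give bijections between
\begin{itemize}
\item the contractive idempotents $\omega\in\C_0^u(\GG)^*$;
\item the $\hh\tau$-invariant left (equivalently, right) shifts of group-like projections in $\Linf(\hh\GG)$;
\item the non-degenerate, integrable, $\GG$-invariant and $\tau$-invariant TROs in $\Linf(\GG)$.
\end{itemize}
Moreover $Q_\omega$ is the projection onto $\Ltwo(\sX_\omega)$.
\end{theorem}

Section \ref{sec1} contains the main new step, Proposition \ref{positive}, which replaces the theory of idempotent states and coideals. In Section \ref{sec2} we pass from functionals to shifts, and in Section \ref{sec3} we go back. Section \ref{sec4} treats TROs. There we define the projection attached to $\sX$ through the annihilator of $\sX$, which makes the linking algebra unnecessary. Theorem \ref{main} is the sum of Theorems \ref{toshift}, \ref{fromshift}, \ref{toTRO} and \ref{fromTRO}. The further results of \cite{Kas} on coideals are not discussed.

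We close the introduction with two standard analytic tools. Call $\mu\in\Linf(\GG)_*$ \emph{entire} if $t\mapsto\mu\circ\tau_t$ extends to an entire function $z\mapsto\mu_z\in\Linf(\GG)_*$. Such a function is bounded on horizontal strips, and $\overline\mu$ is entire too, with $(\overline\mu)_z=\overline{\mu_{\bar z}}$. Hence an entire $\mu$ lies in $\Lsh(\GG)$ and
\begin{equation}\label{sharp}
\mu^\sharp=\overline{\mu_{i/2}}\circ R.
\end{equation}
For any $\mu$ the averages $\frac{n}{\sqrt\pi}\int e^{-n^2t^2}\mu\circ\tau_t\,dt$ are entire and tend to $\mu$, and averaging commutes with $\sharp$. So entire functionals are dense both in $\Linf(\GG)_*$ and in $\Lsh(\GG)$.

\begin{lemma}\label{liouville}
Let $f$ be bounded and continuous on the strip $0\le\operatorname{Im}z\le h$ and holomorphic in its interior. Suppose that $f(t+ih)=cf(t)$ for all $t\in\RR$. If $c=1$, then $f$ is constant. If $c\le0$, then $f=0$.
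\end{lemma}

\begin{proof}
For $c=0$ use Schwarz reflection. Otherwise $g(z)=|c|^{iz/h}f(z)$ is bounded on the strip, and it extends to a bounded entire function satisfying $g(z+ih)=\operatorname{sgn}(c)g(z)$. Apply Liouville's theorem.
\end{proof}

\section{Group-like projections and positivity}\label{sec1}

The results of this section are stated for $\GG$ and will be applied to $\hh\GG$. The first lemma is the quantum form of the substitution $(s,t)\mapsto(st,t^{-1})$.

\begin{lemma}\label{rule}
Let $a,b,a',b'\in\Linf(\GG)$ and $y,y'\in D(S)$. Then
\[
(a\otimes y)\Delta(b)=(a'\otimes y')\Delta(b')\quad\Longrightarrow\quad\Delta(a)(b\otimes S(y))=\Delta(a')(b'\otimes S(y')).
\]
\end{lemma}

\begin{proof}
The hypothesis says that $(a\otimes y)\ww(b\otimes\I)=(a'\otimes y')\ww(b'\otimes\I)$, that is, $y\ww_{a^*u,bv}=y'\ww_{a'^*u,b'v}$ for all $u,v\in\sH$. Applying $S$ to these slices gives $(a\otimes\I)\ww^*(b\otimes S(y))=(a'\otimes\I)\ww^*(b'\otimes S(y'))$. Multiply by $\ww$ on the left.
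\end{proof}

\begin{lemma}\label{basic}
Let $P\in\Linf(\GG)$ be a group-like projection and let $Q$ be a $\tau$-invariant left or right shift of $P$ (possibly $Q=P$). Then:
\begin{enumerate}
\item $P$ is $\tau$-invariant, $R(P)=P$ and $(P\otimes\I)\Delta(P)=P\otimes P$;
\item if $Q$ is a left shift of $P$, then $R(Q)$ is a right shift of $P$;
\item if $Q$ is a right shift of $P$, then $\Delta(P)(\I\otimes R(Q))=Q\otimes R(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $S=R$ on $\tau$-invariant elements.

(1) Applying $\tau_t\otimes\tau_t$ to the equation defining the shift gives $\tau_t(P)=P$. Put $P'=R(P)$. The anti-automorphism $\sigma\circ(R\otimes R)$ turns the group-like equation into
\[
(P'\otimes\I)\Delta(P')=P'\otimes P'=(P'\otimes P')\Delta(\I).
\]
By Lemma \ref{rule}, $\Delta(P')(P'\otimes\I)=\Delta(P')(\I\otimes P)$. The left side is $P'\otimes P'$, and the right side is unchanged by right multiplication by $\I\otimes P$. Thus $P'\le P$, and applying $R$ gives $P\le P'$.

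(2) Apply $\sigma\circ(R\otimes R)$ to the equation defining the shift and use (1).

(3) Apply Lemma \ref{rule} to $(\I\otimes Q)\Delta(Q)=(P\otimes Q)\Delta(\I)$.
\end{proof}

\begin{proposition}\label{positive}
Let $P\in\Linf(\GG)$ be a $\tau$-invariant group-like projection. Then the sesquilinear form
\[
\beta(\mu,\nu)=\bigl(\mu\otimes(\overline\nu\circ R)\bigr)(\Delta(P))
\]
on $\Linf(\GG)_*$ is positive semidefinite.
\end{proposition}

\begin{proof}
Let $\Theta$ be the normal $*$-representation of $\Linf(\GG)\vtens\Linf(\GG)$ on the Hilbert space $\sH\otimes\overline\sH$ of Hilbert--Schmidt operators given by
\[
\Theta(a\otimes b)T=aTR(b),
\]
and let $e$ be the orthogonal projection $\Theta(\Delta(P))$. For $Z\in\Linf(\GG)\vtens\Linf(\GG)$ and $\mu=\omega_{u,v}$ we have
\[
\bigl(\mu\otimes(\overline\mu\circ R)\bigr)(Z)=\bigl\langle\,|u\rangle\langle u|\,,\,\Theta(Z)(|v\rangle\langle v|)\,\bigr\rangle,
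\qquad
(\Theta(Z)T^*)^*=\Theta\bigl(\sigma(R\otimes R)(Z^*)\bigr)T,
\]
as one checks on elementary tensors. By the first identity it suffices to prove that $e$ maps positive operators to positive operators. By the second identity and $R(P)=P$, it maps them to self-adjoint ones.

So let $A\ge0$ be a Hilbert--Schmidt operator, let $T=e(A)$, and let $q$ be the spectral projection of $T$ for $(-\infty,0)$. We claim that $q\otimes\I$ commutes with $\Delta(P)$. Granting this, $e(qT)=qe(T)=qT$, and since $qT\le0\le A$ we get
\[
\|qT\|_2^2=\langle qT,T\rangle=\langle qT,e(A)\rangle=\langle qT,A\rangle=\Tr(qTA)\le0 .
\]
Hence $qT=0$, which means that $T\ge0$.

To prove the claim, consider the space $\mathcal L$ of slices $y=(\id\otimes\mu)\Delta(P)$ with $\mu$ entire. It is closed under adjoints. Since $\tau_t\otimes\tau_t$ fixes $\Delta(P)$, each such $y$ is entire for $\tau$, with $\tau_z(y)=(\id\otimes\mu_{-z})\Delta(P)\in\mathcal L$. Coassociativity and Lemma \ref{basic}(1) give
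\[
(P\otimes\I)\Delta(y)=(\id\otimes\id\otimes\mu)(\id\otimes\Delta)\bigl((P\otimes\I)\Delta(P)\bigr)=P\otimes y,
\]
and so, by Lemma \ref{rule},
\begin{equation}\label{sep}
\Delta(P)(y\otimes\I)=\Delta(P)(\I\otimes S(y)).
\end{equation}
Replace $y$ by $y^*$ and take adjoints to get $(y\otimes\I)\Delta(P)=(\I\otimes R(\tau_{i/2}(y)))\Delta(P)$. Applying $\Theta$ and evaluating at $A$ yields
\begin{equation}\label{intertwine}
yT=T\tau_{i/2}(y)\qquad(y\in\mathcal L).
\end{equation}
Suppose now that $Tu=ru$ and $Tv=sv$ with $r<0\le s$, and put $f(z)=\langle u,\tau_z(y)v\rangle$. Equation \eqref{intertwine} for $\tau_t(y)$ gives $f(t+i/2)=(s/r)f(t)$. By Lemma \ref{liouville}, $\langle u,yv\rangle=f(0)=0$. As $T$ is compact and self-adjoint, such vectors $u$ and $v$ span dense subspaces of $q\sH$ and $(\I-q)\sH$ respectively. Thus $qy(\I-q)=0$ for all $y\in\mathcal L=\mathcal L^*$, so $q$ commutes with $\mathcal L$. Since entire functionals are dense, the claim follows.
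\end{proof}

\begin{remark}
If $P$ is the indicator function of an open subgroup, then $e(T)=\sum_C\I_CT\I_C$, where $C$ runs over the right cosets. Proposition \ref{positive} obtains the positivity of this map without having cosets at hand.

The algebraic identities above have appeared before. A mirror image of Lemma \ref{basic}(3) is in \cite[Theorem 3.1]{Kas}. A version of \eqref{sep} is in \cite[Section 3]{FK}, for $P$ already known to come from an idempotent state. Both are derived there from strong invariance of the Haar weight. Relation \eqref{sep} is the characteristic property of a separability idempotent, see \cite{VD}. Testing against the negative part is the usual device behind Beurling--Deny type criteria.
\end{remark}

\section{From functionals to shifts}\label{sec2}

Let $\omega$ be a contractive idempotent. By (F3), $Q_\omega$ is a non-zero idempotent of norm at most one, hence a projection. Like every functional of norm one, $\omega$ can be written as $\omega_{\zeta,\xi}\circ\pi$, with $\pi$ a non-degenerate representation of $\C_0^u(\GG)$ and $\xi,\zeta$ unit vectors. Put $U=(\id\otimes\pi)(\WW)$. For $v\in Q_\omega\sH$ we have $\langle v\otimes\zeta,U(v\otimes\xi)\rangle=\|v\|^2$. As in the classical case, equality in the Cauchy--Schwarz inequality forces
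\begin{equation}\label{CS}
U(v\otimes\xi)=v\otimes\zeta\qquad(v\in Q_\omega\sH).
\end{equation}

\begin{theorem}\label{toshift}
The states $\omega_l=\omega_{\xi,\xi}\circ\pi$ and $\omega_r=\omega_{\zeta,\zeta}\circ\pi$ are idempotent, and $Q_{\omega_l}$, $Q_{\omega_r}$ are group-like projections. The projection $Q_\omega$ is a right shift of $Q_{\omega_l}$ and a left shift of $Q_{\omega_r}$. It is $\hh\tau$-invariant, and $\hh R(Q_\omega)=Q_{\overline\omega}$.
\end{theorem}

\begin{proof}
Write $Q=Q_\omega$. By (F3), $\hh\Delta(Q)=(\id\otimes\id\otimes\omega_{\zeta,\xi})(U_{23}U_{13})$. Using \eqref{CS} for $U_{13}$, and its equivalent form $U^*(v\otimes\zeta)=v\otimes\xi$ for $U_{23}$, we obtain respectively
\begin{equation}\label{shifts}
\hh\Delta(Q)(Q\otimes\I)=Q\otimes Q_{\omega_r},\qquad(\I\otimes Q)\hh\Delta(Q)=Q_{\omega_l}\otimes Q.
\end{equation}
Hence $\hh\Delta(Q)(Q\otimes\I)=(Q\otimes\I)\hh\Delta(Q)(Q\otimes\I)$. A self-adjoint product of two projections is a projection, so $Q_{\omega_r}$ is a projection. The same argument applies to $Q_{\omega_l}$. By (F3) the states $\omega_r$ and $\omega_l$ are idempotent. We may therefore apply \eqref{shifts} to each of them, with two equal vectors, and this shows that $Q_{\omega_r}$ and $Q_{\omega_l}$ are group-like.

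The functional $\overline\omega$ is also a contractive idempotent, so $Q_{\overline\omega}$ is self-adjoint too. By (F3), $\hh S(Q)=Q_{\overline\omega}$ and $\hh S(Q_{\overline\omega})=Q$. Thus $\hh\tau_{-i}(Q)=\hh S^2(Q)=Q$. Lemma \ref{liouville}, applied to $z\mapsto\mu(\hh\tau_{-z}(Q))$ for $\mu\in\Linf(\hh\GG)_*$, shows that $Q$ is $\hh\tau$-invariant. Finally $\hh R(Q)=\hh S(Q)=Q_{\overline\omega}$.
\end{proof}

\begin{remark}
By (F3) the invariance of $Q_\omega$ means that $\omega\circ\tau^u_t=\omega$. The inequalities $|\omega(a)|^2\le\omega_l(a^*a)$ and $|\omega(a)|^2\le\omega_r(aa^*)$ hold on the bidual of $\C_0^u(\GG)$, and they characterize the left and right absolute values of $\omega$ among states \cite[Proposition III.4.6]{Tak}. So $\omega_l=|\omega|_l$ and $\omega_r=|\omega|_r$, and we have recovered all of \cite[Theorem 2.1]{Kas}. The idempotence of the absolute values goes back to \cite{NSSS}.
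\end{remark}

\section{From shifts to functionals}\label{sec3}

\begin{theorem}\label{fromshift}
Let $Q\in\Linf(\hh\GG)$ be a $\hh\tau$-invariant left or right shift of a group-like projection $P$. Then $Q=Q_\omega$ for a unique contractive idempotent $\omega$.
\end{theorem}

\begin{proof}
Suppose first that $Q$ is a right shift. By Lemma \ref{basic}(1), Proposition \ref{positive} applies to $\hh\GG$ and $P$; let $\beta$ be the resulting form. Choose a normal state $\nu$ with $\nu(Q)=1$. The state $\nu\circ\hh R$ is supported under $\hh R(Q)$, so Lemma \ref{basic}(3) gives $\beta(\mu,\nu)=\mu(Q)$ for every $\mu\in\Linf(\hh\GG)_*$. In particular $\beta(\nu,\nu)=1$, and the Cauchy--Schwarz inequality gives
\[
|\mu(Q)|^2\le\beta(\mu,\mu).
\]
Let $\mu$ be entire. The entire function $z\mapsto\beta(\mu_z,\mu_{\bar z+i/2})$ is constant, because $\hh\tau_t\otimes\hh\tau_t$ fixes $\hh\Delta(P)$. Comparing its values at $i/4$ and at $0$ and using \eqref{sharp}, we get
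\[
|\mu(Q)|^2=|\mu_{i/4}(Q)|^2\le\beta(\mu_{i/4},\mu_{i/4})=\beta(\mu,\mu_{i/2})=(\mu*\mu^\sharp)(P).
\]
Put $f(\mu)=\mu(P)$. By density, and since $P$ is a right shift of itself,
\begin{equation}\label{key}
|\mu(Q)|^2\le f(\mu*\mu^\sharp)\quad\text{and}\quad|f(\mu)|^2\le f(\mu*\mu^\sharp)\qquad(\mu\in\Lsh(\hh\GG)).
\end{equation}

We have $f(\mu^\sharp)=\overline{f(\mu)}$, since $\hh S(P)=P$. Extend $f$ to the unitization of $\Lsh(\hh\GG)$ by $f(1)=1$. By the second inequality in \eqref{key},
\[
f\bigl((\mu+c)*(\mu+c)^\sharp\bigr)\ge|f(\mu)+c|^2\ge0\qquad(c\in\CC).
\]
So $f$ is a state on a unital Banach $*$-algebra. By the GNS construction it is a vector state of a $*$-representation, and (F2) gives $|f(\mu)|\le\|\lambda(\mu)\|$. The first inequality in \eqref{key} now yields
\[
|\mu(Q)|^2\le\|\lambda(\mu*\mu^\sharp)\|=\|\lambda(\mu)\|^2.
\]
Hence there is $\theta\in\C_0^u(\GG)^*$ with $\|\theta\|\le1$ and $\theta(\lambda(\mu))=\mu(Q)$ for all $\mu\in\Lsh(\hh\GG)$. This means that $(\id\otimes\theta)(\WW^*)=Q$. Taking adjoints, $Q=Q_\omega$ with $\omega=\overline\theta$. By (F3), $\omega$ is a non-zero idempotent and is unique.

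If $Q$ is a left shift, then $\hh R(Q)$ is a $\hh\tau$-invariant right shift by Lemma \ref{basic}(2). So $\hh R(Q)=Q_\omega$ for a contractive idempotent $\omega$, and $Q=Q_{\overline\omega}$ by Theorem \ref{toshift}.
\end{proof}

\begin{remark}
For $Q=P$ the functional $\omega$ is a state, which reproves \cite[Theorem 4.3]{FK}. Daws and Salmi \cite{DS} showed that the condition $f(\mu*\mu^\sharp)\ge0$ does not in general imply that $f$ extends to the universal $\C^*$-algebra. The second inequality in \eqref{key} is the classical representability criterion for positive functionals, and it is the reason why no coamenability is needed.
\end{remark}

For completeness we deduce the remaining assertions of \cite[Theorem 3.1]{Kas}. They are not needed for Theorem \ref{main}. The continuity argument in the proof is that of \cite{FK,Kas}.

\begin{corollary}
Let $Q\in\Linf(\hh\GG)$ be a $\hh\tau$-invariant left shift of $P$. Then
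\[
\hh\Delta(P)(\hh R(Q)\otimes\I)=\hh R(Q)\otimes Q,\qquad\hh\Delta(Q)(\I\otimes P)=Q\otimes P,
\]
and $Q$ is fixed by the modular groups $\sigma^{\hh\varphi}$ and $\sigma^{\hh\psi}$.
\end{corollary}

\begin{proof}
Lemma \ref{basic} gives $\hh\Delta(P)(\I\otimes Q)=\hh R(Q)\otimes Q$. Applying $\sigma\circ(\hh R\otimes\hh R)$ and taking adjoints gives the first identity. By these two equations, the space $\mathcal N=\{(\mu\otimes\id)\hh\Delta(P):\mu\in\Linf(\hh\GG)_*\}$ satisfies $\mathcal NQ\subset\CC Q$ and contains $Q$. By coassociativity $\hh\Delta(y)(\I\otimes P)=y\otimes P$ for all $y\in\mathcal N$, which proves the second identity.

The relation $\hh\Delta\circ\hh\tau_t=(\sigma_t^{\hh\varphi}\otimes\sigma_{-t}^{\hh\psi})\circ\hh\Delta$ of \cite[Proposition 6.8]{KV} shows that $\sigma^{\hh\psi}$ preserves $\mathcal N$. Hence $\sigma_t^{\hh\psi}(Q)Q=c(t)Q$, where $c(t)\in\{0,1\}$ depends continuously on $t$. So $\sigma_t^{\hh\psi}(Q)\ge Q$ for all $t\in\RR$, which forces equality. The same applies to $\hh R(Q)$, which is a left shift by Theorems \ref{fromshift} and \ref{toshift}. Now use $\sigma_t^{\hh\varphi}=\hh R\circ\sigma_{-t}^{\hh\psi}\circ\hh R$.
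\end{proof}

\section{Ternary rings of operators and shifts}\label{sec4}

Fix an orthonormal basis $(e_k)$ of $\sH$. We shall use the rule $(YZ)_{u,v}=\sum_kY_{u,e_k}Z_{e_k,v}$, in which the sum converges $\sigma$-weakly.

\begin{theorem}\label{toTRO}
Let $\omega$ be a contractive idempotent. Then $\sX_\omega$ is a non-degenerate, integrable, $\GG$-invariant and $\tau$-invariant TRO, and $\Ltwo(\sX_\omega)=Q_\omega\sH$. In particular $\sX_\omega$ determines $\omega$.
\end{theorem}

\begin{proof}
Let $Q=Q_\omega$ and let $U,\xi,\zeta$ be as in Section \ref{sec2}. Put $\alpha(x)=U(x\otimes\I)U^*$, so that $E_\omega=(\id\otimes\omega_{\zeta,\xi})\circ\alpha$. By (F3) we have $(\id\otimes\alpha)(\ww)=\ww_{12}U_{13}$, and hence $E_\omega(\ww_{u,v})=\ww_{u,Qv}$. Thus the normal map $E_\omega$ is idempotent, and
\begin{equation}\label{span}
\sX_\omega=E_\omega(\Linf(\GG))=\overline{\operatorname{span}}^{\,\sigma\text{-weak}}\{\ww_{u,v}:u\in\sH,\ v\in Q\sH\}.
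\end{equation}
By \eqref{CS} the generators in \eqref{span}, and therefore all $x\in\sX_\omega$, satisfy the first of the relations
\[
\alpha(x)(w\otimes\xi)=xw\otimes\zeta,\qquad\alpha(x^*)(w\otimes\zeta)=x^*w\otimes\xi\qquad(w\in\sH).
\]
The second relation is the first one for $\overline\omega=\omega_{\xi,\zeta}\circ\pi$, because $\sX_\omega^*=\sX_{\overline\omega}$. For $a,b,c\in\sX_\omega$ we conclude that $\alpha(ab^*c)(w\otimes\xi)=ab^*cw\otimes\zeta$, so $E_\omega(ab^*c)=ab^*c$. Thus $\sX_\omega$ is a TRO.

By \eqref{span}, $\sX_\omega$ is $\GG$-invariant because $\Delta(\ww_{u,v})=\sum_k\ww_{u,e_k}\otimes\ww_{e_k,v}$, and it is $\tau$-invariant because $\hh\tau_t\otimes\tau_t$ fixes $\ww(Q\otimes\I)$. If $\sX_\omega w=0$, then $\ww(v\otimes w)=0$ for all $v\in Q\sH$, so $w=0$. Hence the $*$-algebra spanned by $\sX_\omega^*\sX_\omega$ acts non-degenerately, and its $\sigma$-weak closure contains $\I$. The same argument for $\overline\omega$ covers $\sX_\omega\sX_\omega^*$. Finally, by (F4), $\sX_\omega\cap D(\eta)=E_\omega(D(\eta))$. This space is $\sigma$-weakly dense in $\sX_\omega$, and its image under $\eta$ is $Q\eta(D(\eta))$, which is dense in $Q\sH$.
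\end{proof}

\begin{theorem}\label{fromTRO}
Let $\sX\subset\Linf(\GG)$ be a non-zero, integrable, $\GG$-invariant and $\tau$-invariant TRO. Then $\sX=\sX_\omega$ for a contractive idempotent $\omega$.
\end{theorem}

\begin{proof}
Let $\sX_\perp\subset\Linf(\GG)_*$ be the annihilator of $\sX$, and let $Q$ be the projection onto
\[
\sK=\bigcap_{\phi\in\sX_\perp}\ker\,(\id\otimes\phi)(\ww)=\{v\in\sH:\ww_{u,v}\in\sX\text{ for all }u\in\sH\}.
\]
The two descriptions agree by the Hahn--Banach theorem. The operators in the first one lie in $\Linf(\hh\GG)$, and by (F3) they are permuted by each $\hh\tau_t$. So $Q\in\Linf(\hh\GG)$ and $Q$ is $\hh\tau$-invariant. For $x\in\sX$ and $\phi\in\sX_\perp$ we have $(\id\otimes\phi)\Delta(x)=0$, so (F4) gives
\begin{equation}\label{inK}
\eta(\sX\cap D(\eta))\subset\sK.
\end{equation}
Let $P$ be the projection onto the closed span of $\sX^*\sK$. For a non-zero $x\in\sX\cap D(\eta)$, the vectors $\eta(x)$ and $x^*\eta(x)=\eta(x^*x)$ show that $Q\ne0$ and $P\neq0$.

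Let $a,b\in\sX$ and $v\in\sK$. From $\ww(ab^*\otimes\I)=\Delta(a)\Delta(b)^*\ww$ we get
\[
\ww_{u,ab^*v}=\sum_k\sum_l\Delta(a)_{u,e_k}\bigl(\Delta(b)_{e_l,e_k}\bigr)^*\ww_{e_l,v}\in\sX,
\]
since every term lies in $\sX\sX^*\sX$. Thus $\sX\sX^*\sK\subset\sK$, that is, $xP=QxP$ for $x\in\sX$. Also $x^*Q=Px^*Q$ by the definition of $P$. Together these give $Qx=xP$ for all $x\in\sX$. Taking for $x$ the slices of $\ww(Q\otimes\I)$, we obtain $(\I\otimes Q)\ww(Q\otimes\I)=\ww(Q\otimes P)$, that is,
\[
\hh\Delta(Q)(\I\otimes Q)=P\otimes Q.
\]
In particular $P\in\Linf(\hh\GG)$. It is group-like, since by coassociativity
\begin{align*}
\bigl(\hh\Delta(P)(\I\otimes P)\bigr)\otimes Q&=\bigl((\hh\Delta\otimes\id)\hh\Delta(Q)\bigr)(\I\otimes P\otimes Q)\\
&=(\id\otimes\hh\Delta)\bigl(\hh\Delta(Q)(\I\otimes Q)\bigr)(\I\otimes\I\otimes Q)=P\otimes P\otimes Q.
\end{align*}

By Theorem \ref{fromshift}, $Q=Q_\omega$ for a contractive idempotent $\omega$. Then $\sX_\omega\subset\sX$ by \eqref{span} and the definition of $\sK$. Conversely, if $x\in\sX\cap D(\eta)$, then $\eta(E_\omega(x))=Q\eta(x)=\eta(x)$ by (F4) and \eqref{inK}, so $x\in\sX_\omega$. Integrability now gives $\sX\subset\sX_\omega$.
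\end{proof}

\begin{remark}
The passage from the relation $Qx=xP$ to a shift, and the coassociativity computation, follow \cite[Proposition 5.4 and Lemma 1.10]{Kas}. There $Q$ is defined as the projection onto $\Ltwo(\sX)$, and $\sX$ is recovered from a conditional expectation onto its linking algebra. With our choice of $\sK$, the inclusion $\sX_\omega\subset\sX$ holds by construction.
\end{remark}

\end{document}
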